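\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amssymb}
\title{Classification of definable $p$-adic sets up to definable homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\begin{abstract}
We classify the semi-algebraic sets over a $p$-adically closed field up to
semi-algebraic homeomorphism by a finite combinatorial invariant, and do the
same for subanalytic sets. A $p$-adic version of Hardt's triviality theorem
follows.
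\end{abstract}
\maketitle

Over a finite extension $K$ of $\Q_p$, the classification of semi-algebraic
sets by maps which may be discontinuous is due to R.~Cluckers \cite{C1}:
\begin{quote}\textit{Every semi-algebraic set of dimension $d\geq1$ is in
semi-algebraic bijection with $K^d$.}
\end{quote}

This was extended to subanalytic sets in \cite{C2}. By work of L.~Darni\`ere
and I.~Halupczok \cite{DH}, completed by P.~Cubides Kovacsics and F.~Delon
\cite{CD}, it holds in every $P$-minimal field with definable Skolem functions.
The closest results on continuous maps are Darni\`ere's. He triangulated
semi-algebraic sets \cite{Da1}, and over countable $p$-adically closed fields
he classified them up to ``pre-algebraic'' homeomorphism
\cite[Thm.~10.5]{Da2}. Such homeomorphisms need not be semi-algebraic, and they
do not distinguish $K$ from its valuation ring $R$. Darni\`ere posed the
classification up to semi-algebraic homeomorphism as Problem~2 of \cite{Da1},
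and identified it as the obstacle to a $p$-adic version of Hardt's theorem
\cite{H}.

We solve this problem, in every $P$-minimal field with definable Skolem
functions. Each definable set $X$ has a coarsest stratification. Its
\emph{diagram} $\mathcal D(X)$ is the finite ordered set of strata, marked with
their dimensions, the sizes of the finite ones, and the places where their
closures fail to be compact or locally compact. Theorem~\ref{main} says:
\begin{quote}\textit{Two definable sets are definably homeomorphic exactly when
their diagrams are isomorphic. The diagrams which occur are described by
explicit axioms that do not depend on the field.}
\end{quote}
For instance, a locally closed set of pure dimension $d\geq1$, however
singular, is definably homeomorphic to $R^d$ or to $K^d$. The classification up
to bijection, which we do not use, follows in a few lines. We also obtain that
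every subanalytic set is subanalytically homeomorphic to a semi-algebraic one,
and Hardt's theorem (Corollary~\ref{hardt}).

The main work is Proposition~\ref{ext}. It is a definable counterpart of the
theorem of B.~Knaster and M.~Reichbach \cite{KR} that homeomorphisms between
closed nowhere dense subsets of Cantor sets extend. The idea of describing a
totally disconnected space by a finite ordered set goes back to R.~S.~Pierce
\cite{P}. Those topological results rest on infinite constructions, which we
replace by an induction on dimension.

Let $K$ be a $p$-adically closed field, that is, a field elementarily
equivalent to a finite extension of $\Q_p$. Write $v$ for its valuation, $R$
for the valuation ring, $\pi$ for a uniformizer (so $v(\pi)=1$) and $q$ for the
size of the residue field. The group $P_n$ of nonzero $n$-th powers is open and
of finite index in $K^\times$. We fix an expansion of the field $K$ which is
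\emph{$P$-minimal} \cite{HM} (in all elementarily equivalent structures the
definable subsets of the line are semi-algebraic) and has \emph{definable
Skolem functions} (definable surjections have definable sections). Both
properties pass to elementary extensions. The pure field is an example, with
the semi-algebraic sets as its definable sets, and so is the subanalytic
structure on a finite extension of $\Q_p$; see \cite{DHM,C2,DH}. \emph{From now
on all subsets of $K^n$, maps, families and homeomorphisms are definable, with
parameters.} We write $X\cong Y$ if there is a homeomorphism $X\to Y$.

We write $|x|$ for the valuation in multiplicative notation, and use the
maximum norm on $K^n$. The elements of $|K^\times|$ are called \emph{radii},
and $B(x,r)=\{y\mid |y-x|\leq r\}$. A nonempty definable set of radii which is
bounded above (below) by a radius has a largest (smallest) element. So for
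nonempty closed $Y\subset K^n$ the distance $\dist(x,Y)$ is attained, and it is
locally constant off $Y$. We put $\dist(x,\emptyset)=1$. The closure of $X$ in
$K^n$ is $\ol X$, and $\partial X=\ol X\setminus X$. Every set is homeomorphic
to a bounded one, because $K$ embeds in $R$ by $x\mapsto\pi x$ on $R$ and
$x\mapsto 1+1/x$ off $R$.

The dimension of $X\subset K^n$ is the largest $e$ such that some coordinate
projection of $X$ to $K^e$ has interior, and $\dim\emptyset=-1$. A
\emph{t-cell} is a set which some coordinate projection maps homeomorphically
onto a nonempty open set. We need the following known results.

\begin{proposition}[\cite{HM,CDL}]\label{facts}\leavevmode
\begin{itemize}
\item[(i)] Dimension is invariant under bijections, the sets of dimension
$\leq0$ are the finite ones, and $\dim(X\cup Y)=\max(\dim X,\dim Y)$.
\item[(ii)] For $S\subset K^e\times K^n$ and $k\geq0$, the set $A$ of all
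$a\in K^e$ whose fibre $S_a$ has dimension $k$ is definable. If
$A\neq\emptyset$, the part of $S$ over $A$ has dimension $\dim A+k$.
\item[(iii)] If $X\neq\emptyset$, then $\dim\partial X<\dim X$.
\item[(iv)] For every $f:X\to K^m$ there is a finite partition of $X$ into
t-cells on each of which $f$ is continuous.
\end{itemize}
\end{proposition}

A nonempty set $X$ has \emph{pure dimension} $d$ if all its nonempty open
subsets have dimension $d$. Then so does every set between $X$ and $\ol X$, and
subsets of $X$ of smaller dimension have dense complement.

Let $X$ be any set of dimension $e\geq0$. Partition it into t-cells, and remove
from each $e$-dimensional cell $C$ the closure of $X\setminus C$. By (iii) we
obtain disjoint $e$-dimensional t-cells, open in $X$, whose union has a
complement of dimension $<e$. We call this union a \emph{regular part} of $X$.
If $X$ is bounded and $e\geq1$, a regular part is homeomorphic to a bounded
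open subset of $K^e$, since the projections of the cells can be translated
apart.

We call a set \emph{compact} if it is closed and bounded. Over a finite
extension of $\Q_p$ this is the usual notion and the next lemma is standard.

\begin{lemma}\label{compact}\leavevmode
\begin{itemize}
\item[(i)] A family of nonempty compact sets $X_r\subset K^n$, indexed by the
radii and increasing with $r$, has a common point.
\item[(ii)] Continuous images of compact sets are compact. Hence a continuous
bijection with compact domain is a homeomorphism.
\item[(iii)] If $X,X'$ are compact, $x\in X$ and $x'\in X'$, then every
homeomorphism $X\setminus\{x\}\to X'\setminus\{x'\}$ extends to a homeomorphism
$X\to X'$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n=1$, (i) is \cite[Thm.~(A)]{CD}. Let $X\subset K^m\times K$ be compact
and let $y$ lie in the closure of its projection to $K^m$. The closures of the
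sets $\{t\mid\exists x\in B(y,r)\ (x,t)\in X\}$ have a common point $t$, and
then $(y,t)\in X$. So the projection is compact. Now (i) follows by induction
on $n$: choose a common point of the projections, and then of the fibres over
it.

For (ii), let $f$ be the map. Applying (i) to the sets $f^{-1}(B(y,r))$ shows
that the image is closed, and applying it to $\{x\mid |f(x)|\geq1/r\}$ shows
that the image is bounded. In (iii), the preimage of $X'\setminus B(x',r)$ is
compact and omits $x$. So the extension is continuous at $x$.
\end{proof}

Put $N(X)=X\cap\ol{\partial X}=\partial\partial X$. This is the set of points
with no compact neighbourhood in $X$, so homeomorphisms respect it. If it is
nonempty, its dimension is at most $\dim X-2$. If it is empty we call $X$
\emph{locally compact}; equivalently, $X$ is open in $\ol X$.

Two lemmas will let us pass from fibres to families. The first is modelled on
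the o-minimal arguments of \cite[Ch.~6, \S2]{vdD}.

\begin{lemma}\label{generic}
Let $S\subset K^e\times K^n$ and $f:S\to K^m$. The following hold for all
$a\in K^e$ outside a set of dimension $<e$.
\begin{itemize}
\item[(i)] If $S$ has pure dimension $d$, then $S_a$ is empty or has pure
dimension $d-e$.
\item[(ii)] If $f(a,\cdot)$ is continuous on $S_a$, then $f$ is continuous at
every point of $\{a\}\times S_a$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The nonempty fibres of dimension $>d-e$ lie over a set of dimension $<e$.
So if (i) fails, Skolem functions give, for $a$ in a nonempty open set, a ball
$O_a$ such that $S_a\cap O_a$ is nonempty of dimension $<d-e$. By
Proposition~\ref{facts}(iv), applied to centre and radius, $O_a$ is a fixed
ball $O$ for all $a$ in some ball $A$. Then $S\cap(A\times O)$ is a nonempty
open subset of $S$ of dimension $<d$, a contradiction.

(ii) If this fails, choose for $a$ in a nonempty open set a point
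$y(a)\in S_a$, a ball $O_a$ around $y(a)$ and a ball $O'_a$, such that $f$ maps
$\{a\}\times(S_a\cap O_a)$ into $O'_a$ but maps no neighbourhood of $(a,y(a))$
in $S$ into $O'_a$. Again $O_a=O$ and $O'_a=O'$ are constant on some ball $A$.
Then $f$ maps $S\cap(A\times O)$ into $O'$, a contradiction.
\end{proof}

A \emph{marked set} is a set with a finite list of subsets, and homeomorphisms
of marked sets must respect the lists. A marked set $S\subset A\times K^n$ is
\emph{trivial over $B\subset A$ with fibre $M$} if there is a homeomorphism of
marked sets $S\cap(B\times K^n)\to B\times M$ commuting with the projections to
$B$. The use of model-theoretic compactness in this context is suggested in
\cite{Da1}.

\begin{lemma}\label{trivial}
Let $S\subset A\times K^n$ be a marked set and $\mathcal M$ any collection of
marked sets. Suppose that for each elementary extension $K^*$ of $K$ and each
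$a\in A(K^*)$, the fibre $S(K^*)_a$ is homeomorphic over $K^*$ to $M(K^*)$ for
some $M\in\mathcal M$. Then $A$ has a finite partition such that $S$ is trivial
over each part, with fibre in $\mathcal M$.

If moreover $\mathcal M=\{M\}$ and $A\subset K^e$, then $S$ is trivial with
fibre $M$ over a set $A_0\subset A$ which is open in $K^e$ and satisfies
$\dim(A\setminus A_0)<e$.
\end{lemma}
\begin{proof}
For $M\in\mathcal M$ and a formula $\theta(x,y,z)$, consider the set of
$a\in A$ such that, for some value of $z$, $\theta$ defines a homeomorphism of
marked sets $S_a\to M$. These sets are definable and cover $A$ in every
elementary extension, so finitely many of them cover $A$. After partitioning
$A$ and choosing $z$ by a Skolem function, we have a bijection
$S\to A\times M$ over $A$ which is a homeomorphism of marked sets on each
fibre.

We show by induction on $\dim A$ that such a bijection is a homeomorphism over
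each part of a finite partition. We may assume that $A$ is a t-cell, and then
that it is open in some $K^l$. Lemma~\ref{generic}(ii), applied to the
bijection and to its inverse, leaves only a subset of $A$ of smaller dimension
to be treated. For the last assertion, take the union of the interiors of the
parts.
\end{proof}

In dimension one we construct homeomorphisms by hand. Doubling a set by means
of power maps is an idea of Cluckers and D.~Haskell \cite{CH}.

\begin{lemma}\label{line}
A nonempty bounded open set $V\subset K$ is homeomorphic to $R$ if it is
compact, and to $R\setminus\{0\}$ otherwise.
\end{lemma}
\begin{proof}
We add homeomorphism classes by topological disjoint union. Let $m$ be the
number of roots of unity in $K$, a multiple of $q-1$. Let $\rho$ be the class
of $R$ and $\tau$ that of $R\cap P_m$. The group $P_m$ is torsion free, so
$x\mapsto x^k$ is a bijection $R\cap P_m\to R\cap P_{mk}$. Adding $0$ to both
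sides and using Lemma~\ref{compact}(ii), we see that it is a homeomorphism.
Every coset of $P_n$ has a representative $\lambda$ with $0\leq v(\lambda)<n$,
and then $R\cap\lambda P_n=\lambda(R\cap P_n)$. Hence every set
$aR\cap\lambda P_n$ with $a,\lambda\in K^\times$ and $m\mid n$ has class
$\tau$.

It follows that $\tau=i_k\tau$ for all $k\geq1$, where $i_k=[P_m:P_{mk}]$. The
valuation maps $P_m/P_{mk}$ onto a group of order $k$, so $k$ divides $i_k$.
Take $k=i_2-1\geq1$. Then $\tau=\tau+k\tau$, and by iteration
$\tau=\tau+i_k\tau=2\tau$. Thus $R\cap G$ has class $\tau$ for every nonempty
union $G$ of cosets of $P_m$. In particular $R\setminus\{0\}$ has class $\tau$.
By Lemma~\ref{compact}(iii), a compact set has class $\rho$ if removing one
point leaves a set of class $\tau$.

The group $G=\bigcup_{j=0}^{q-2}\pi^jP_{q-1}$ contains $\pi$, and its elements
of valuation $0$ form $1+\pi R$ by Hensel's lemma. So $R\cap G$ is the disjoint
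union of $1+\pi R$ and $\pi(R\cap G)$. This gives $\tau=\rho+\tau$ and, after
adding the point $0$, also $\rho=2\rho$. It remains to show that the class of
$V$ is a sum of terms $\rho$ and $\tau$.

By cell decomposition in one variable \cite{De,DH}, $V$ is a finite disjoint
union of points and of nonempty open cells
\[
C=c+\bigl((aR\setminus bR)\cap\lambda P_n\bigr),
\qquad |b|<|a|,\quad \lambda\neq0,\quad m\mid n.
\]
If $b=0$, then $C$ has class $\tau$. If $b\neq0$, then $C$ is compact; let
$\gamma$ be its class. The set $\{c\}\cup(c+(aR\cap\lambda P_n))$ is the
disjoint union of $C$ and $\{c\}\cup(c+(bR\cap\lambda P_n))$, so
$\rho=\gamma+\rho$. Since $C$ contains a ball and $\rho=2\rho$, we also have
$\gamma=\gamma+\rho$. Hence $\gamma=\rho$.

Finally, for each point $c$ of the partition, let $V_c$ be the union of $\{c\}$
and the cells with centre $c$ and $b=0$. No other part has $c$ in its closure.
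So $V_c$ is open and contains at least one cell. It is compact and
$V_c\setminus\{c\}$ has class $\tau$, so $V_c$ has class $\rho$. The sets $V_c$
and the remaining cells partition $V$ into open sets, as required.
\end{proof}

Part (ii) of the next lemma is a special case of Darni\`ere's Splitting Theorem
\cite{Da1} for semi-algebraic sets without isolated points. We give a direct
proof.

\begin{lemma}\label{split}
Let $U$ be bounded and locally compact, and let $F=\partial U$.
\begin{itemize}
\item[(i)] There is a nondecreasing function $\varepsilon$ from radii to radii
such that every ball $B(y,r)$ with $y\in F$ contains a point $x\in U$ with
$\dist(x,F)\geq\varepsilon(r)$.
\item[(ii)] For every closed $G\subset F$ there is a clopen subset $V$ of $U$
with $\partial V=G$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $F$ is nonempty; it is compact. Fix $r$. Let $F_\delta$ be
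the set of $y\in F$ such that $\dist(x,F)<\delta$ for all $x\in U\cap B(y,r)$.
These sets are clopen in $F$, increase with $\delta$ and have no common point.
So some $F_\delta$ is empty, and this forces $\delta\leq r$. Let
$\varepsilon(r)$ be the largest such $\delta$. This proves (i).

In (ii) we may assume $G\neq\emptyset$. Put
\[
V=\{x\in U\mid\dist(x,F)\geq\varepsilon(\dist(x,G))\}.
\]
Both distances are locally constant on $U$, so $V$ is clopen in $U$ and
$\partial V\subset F$. Near a point of $F\setminus G$ the right side of the
inequality is constant and the left side tends to $0$. So $\partial V\subset G$.
For $y\in G$ and any $r$, the point $x$ given by (i) has $\dist(x,G)\leq r$,
and therefore lies in $V$. So $G\subset\partial V$.
\end{proof}

A nonempty compact set $Z$ of dimension at most $d$ can be thickened as
follows. Partition it into t-cells $C_i$ of dimensions $e_i$, and put
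\[
T_d(Z)=\bigcup_i\ol{C_i}\times R^{d-e_i}\times\{0\}^{e_i}\subset Z\times R^d.
\]
This set is compact, has pure dimension $d$ and contains $Z\times\{0\}$, which
we identify with $Z$. The choice of the partition will not matter.

We come to the central result.

\begin{proposition}[Extension]\label{ext}
Let $X$ and $X'$ be compact sets of pure dimension $d\geq1$. Let $F\subset X$
and $F'\subset X'$ be closed subsets of dimension $<d$, possibly empty. Then
every homeomorphism $h:F\to F'$ extends to a homeomorphism $X\to X'$.
\end{proposition}
\begin{proof}
We use induction on $d$, for all our structures at once. That all fibres of a
family are compact of a given pure dimension is a first-order statement. So the
induction hypothesis can be applied to fibres in elementary extensions, as
Lemma~\ref{trivial} requires.

\medskip
\textbf{Claim 1.} \textit{Every nonempty compact open set $Y\subset K^d$ is
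homeomorphic to $R^d$.}

For $d=1$ this is Lemma~\ref{line}. Let $d>1$, and view $Y$ as a family over
its first projection $A\subset K$, which is compact and open. The fibres are
compact of pure dimension $d-1$. By induction and Lemma~\ref{trivial}, $Y$ is
trivial with fibre $R^{d-1}$ over an open cofinite subset $A_0$ of $A$.

The compact sets $\{y\in Y\mid B(y,r)\not\subset Y\}$ have no common point, so
for some $r$ the set $Y$ is a union of balls of radius $r$. Over a ball of
radius $r$ in $A$ the fibre of $Y$ is then constant. Finitely many such balls
cover $A\setminus A_0$. Thus $A$ has a finite partition into open sets over
which $Y$ is trivial with fibre $R^{d-1}$, and
$Y\cong A\times R^{d-1}\cong R^d$.

\medskip
\textbf{Claim 2.} \textit{For $x\in X$ and all small $r$ there is a
homeomorphism $X\cap B(x,r)\to R^d$ sending $x$ to $0$.}

Assume $x=0$ and put $X^*=X\cap B(0,r)\setminus\{0\}$. We first show that, for
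small $r$, $X^*\cong V\times R^{d-1}$ with $V\subset K$ bounded and open. If
$d=1$, this holds because $X^*$ is an open subset of a regular part of $X$.

If $d>1$, partition $X\setminus\{0\}$ into the relatively open sets
\[
X_i=\{y\in X\setminus\{0\}\mid i\text{ is the least index with }|y_i|=|y|\}.
\]
View $X_i$ as a family over its $i$-th projection, a subset of $K^\times$. The
fibres are compact, and by Lemma~\ref{generic}(i) all but finitely many have
pure dimension $d-1$. By induction and Lemma~\ref{trivial}, $X_i$ is trivial
with fibre $R^{d-1}$ over an open set $A_i\subset K$ which is cofinite in that
projection. Since $|y|=|y_i|$ on $X_i$, for small $r$ we get
$X_i\cap B(0,r)\cong(A_i\cap B(0,r))\times R^{d-1}$. Take for $V$ a union of
disjoint translates of the sets $A_i\cap B(0,r)$.

As $0$ is not isolated in $X$, the set $V$ is not compact. So
$X^*\cong(R\setminus\{0\})\times R^{d-1}$ by Lemma~\ref{line}. The same applies
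to $R^d$ in place of $X$. After rescaling this gives
$X^*\cong R^d\setminus\{0\}$, and Lemma~\ref{compact}(iii) proves the claim.

\medskip
\textbf{Claim 3.} \textit{Let $e=\dim F\geq0$. There is an open subset $W$ of
$X$ such that $F_0=W\cap F$ satisfies $\dim(F\setminus F_0)<e$, together with a
homeomorphism $W\to F_0\times R^{d-e}$ sending each $y\in F_0$ to $(y,0)$.}

For $e=0$ this follows from Claim~2. Let $e\geq1$, and let $C$ be one of the
t-cells of a regular part of $F$. After permuting coordinates, $C$ is the graph
of a continuous map $s$ on an open set $A\subset K^e$. Put
\[
W_C=\bigl\{(a,y)\in X\bigm| a\in A,\
|y-s(a)|<\dist\bigl((a,s(a)),F\setminus C\bigr)\bigr\}.
\]
The distance is locally constant in $a$, because $F\setminus C$ is closed. So
$W_C$ is open in $X$. We have $W_C\cap F=C$, and by the ultrametric inequality
the sets $W_C$ for different cells are disjoint.

The fibres of $W_C$ over $A$ are compact. Outside a subset of $A$ of dimension
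$<e$ they have pure dimension $d-e$, by Lemma~\ref{generic}(i). Since
$1\leq d-e<d$, the induction hypothesis shows that such a fibre, marked with
$\{s(a)\}$, is homeomorphic to $R^{d-e}$ marked with $\{0\}$. By
Lemma~\ref{trivial}, $(W_C,C)$ is trivial with this fibre over an open set
$A_0\subset A$ with $\dim(A\setminus A_0)<e$. Let $W$ be the union, over all
$C$, of the parts of $W_C$ lying over $A_0$.

\medskip
\textbf{Claim 4.} \textit{The map $h$ extends to a homeomorphism from a clopen
subset $Y\supset F$ of $X$ onto a clopen subset $Y'\supset F'$ of $X'$.}

We prove this for all $X,X',F,F',h$ by induction on $e=\dim F$, with $d$ fixed.
If $F$ is empty, take $Y$ and $Y'$ empty. Otherwise apply Claim~3 on both
sides, and shrink the two sets $F_0$ until they correspond under $h$. We obtain
a closed set $G\subset F$ of dimension $<e$, open sets $W\subset X$ and
$W'\subset X'$ with
\[
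W\cap F=F\setminus G,\qquad W'\cap F'=F'\setminus h(G),
\]
and a homeomorphism $\varphi:W\to W'$ which agrees with $h$ on $F\setminus G$.

Nothing is known about $\varphi$ near $G$, so we cut down its domain. Let
$\Gamma$ be the graph of $h$ and put
\[
W_1=\bigl\{x\in W\bigm|
\dist\bigl((x,\varphi(x)),\Gamma\bigr)<\dist(x,X\setminus W)\bigr\}.
\]
The right side is locally constant on $W$. The left side is locally constant on
$W\setminus F$ and tends to $0$ at the points of $F\setminus G$. So $W_1$ is
clopen in $W$ and contains $F\setminus G$.

Let $(x,x')$ lie in the closure of the graph of $\varphi|W_1$. If $x\in W$,
then $(x,x')$ lies on that graph. If $x\notin W$, then
$\dist((y,\varphi(y)),\Gamma)<|y-x|$ for all $y\in W_1$, so $(x,x')\in\Gamma$.
Put $V=W_1\setminus F$ and $V'=\varphi(V)$. We have shown that the bijection
\[
\psi=h\cup\varphi|V:\ F\cup V\to F'\cup V'
\]
has compact graph. Hence it is a homeomorphism of compact sets. In particular
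the open sets $V$ and $V'$ are clopen in $U=X\setminus F$ and
$U'=X'\setminus F'$ respectively. If $G$ is empty, then $F\cup V=W_1$ and
$F'\cup V'=\varphi(W_1)$ are open, and we are done. So let $G\neq\emptyset$.

As $W_1$ and $\varphi(W_1)$ are open, we have
$\partial(U\setminus V)\subset G$ and $\partial(U'\setminus V')\subset h(G)$.
These two sets need not correspond under $h$. To repair this, use
Lemma~\ref{split}(ii) to choose $V_0$ clopen in $V$ with
$\partial V_0=G\cap\partial V$, and put
\[
U_1=(U\setminus V)\cup V_0,\qquad U_1'=(U'\setminus V')\cup\psi(V_0).
\]
Since $U$ is dense in $X$, we have $F=\partial V\cup\partial(U\setminus V)$.
Therefore $\partial U_1=G$. Likewise $\partial U_1'=h(G)$, because
$\partial\psi(V_0)=h(\partial V_0)=h(G)\cap\partial V'$. So $X_1=U_1\cup G$ and
$X_1'=U_1'\cup h(G)$ are compact of pure dimension $d$. By induction on $e$,
the map $h|G$ extends to a homeomorphism $\chi:Y_1\to Y_1'$ between clopen
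subsets of $X_1$ and $X_1'$.

The set $X_1\setminus Y_1$ is compact and open in $U_1$. So its complement $Y$
in $X$ is clopen and contains $F$. Moreover $Y$ is the union of the compact
sets $Y_1$ and $X\setminus U_1=F\cup(V\setminus V_0)$, which meet exactly in
$G$. The same holds on the primed side. As $\chi$ and $\psi$ agree on $G$, they
glue to the required homeomorphism $Y\to Y'$.

\medskip
\textbf{Claim 5.} \textit{Every compact set $X$ of pure dimension $d$ is
homeomorphic to $R^d$.}

Let $Z$ be the complement in $X$ of a regular part. Then $Z$ is homeomorphic to
a subset $Z'$ of $R^d$. This is clear if $Z$ is finite. Otherwise $d>1$, and
$Z\subset T_{d-1}(Z)\cong R^{d-1}$ by induction. Apply Claim~4 to $Z\subset X$
and $Z'\subset R^d$. It gives a clopen set $Y\supset Z$ in $X$ which is
homeomorphic to a compact open subset of $K^d$. The same is true of
$X\setminus Y$, which is compact and open in the regular part. Translate these
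two subsets of $K^d$ apart and apply Claim~1.

\medskip
To finish, take $Y\to Y'$ as in Claim~4. If $Y\neq\emptyset$, remove from it a
nonempty clopen subset disjoint from $F$, and remove the image of this subset
from $Y'$. Now $X\setminus Y$ and $X'\setminus Y'$ are nonempty and clopen, so
they are compact of pure dimension $d$. By Claim~5 they are homeomorphic, and
the proposition follows.
\end{proof}

Without compactness there are two obstructions to extending $h$, and no others.

\begin{proposition}\label{ext2}
Let $X$ and $X'$ have pure dimension $d\geq1$. Let $F\supset N(X)$ and
$F'\supset N(X')$ be relatively closed subsets of $X$ and $X'$ of dimension
$<d$, and let $h:F\to F'$ be a homeomorphism. Suppose that $h(N(X))=N(X')$, and
that $X$ is compact if and only if $X'$ is. Then $h$ extends to a homeomorphism
$X\to X'$.
\end{proposition}
\begin{proof}
By Proposition~\ref{ext} we may assume that $X$ and $X'$ are not compact, and
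we may take them bounded. Since $F\supset N(X)$, the set $X\setminus F$ is open
in $\ol X$. So $Z=F\cup\partial X$ is compact of dimension $<d$, and so is
$Z'=F'\cup\partial X'$. Let $\Gamma$ be the graph of $h$. Call a compact subset
of $Z\times Z'$ \emph{admissible} if it has dimension $<d$ and all its points
$(z,z')$ with $z\in F$ or $z'\in F'$ lie in $\Gamma$. For example, $\ol\Gamma$
is admissible, because $h$ and $h^{-1}$ are continuous.

\medskip
\textbf{Claim.} \textit{Some admissible set $L$ projects onto both $Z$ and
$Z'$.}
\medskip

Assume the claim. Let $T=T_d(L)\subset L\times R^d$ and define on $T$ the map
\[
\Phi(z,z',w)=(z,\ w,\ w_1z',\ldots,w_dz').
\]
It sends $L$ onto $Z\times\{0\}$. It maps the dense subset $T\setminus L$,
where $w\neq0$, homeomorphically onto $\Phi(T)\setminus(Z\times\{0\})$. So
$\Phi(T)$ is compact of pure dimension $d$. By Proposition~\ref{ext}, the map
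$(z,0)\mapsto z$ extends to a homeomorphism $\Phi(T)\to\ol X$.

Composing, we get a continuous map $g:T\to\ol X$ which is the first projection
on $L$ and maps $T\setminus L$ bijectively onto $X\setminus F$. By
admissibility $g^{-1}(X)$ is the set $\tilde X=(T\setminus L)\cup\Gamma$, and
$g:\tilde X\to X$ is bijective. For closed $E\subset T$ the set
$g(E\cap\tilde X)=g(E)\cap X$ is closed in $X$, so this bijection is a
homeomorphism. By symmetry there is a homeomorphism $g':\tilde X\to X'$ which
is the second projection on $\Gamma$. Then $g'\circ(g|\tilde X)^{-1}$ extends
$h$.

\medskip
\textbf{Proof of the claim.} Put $H=\ol{\partial X}=\partial X\cup N(X)$ and
$D=\ol{N(X)}\subset H$, and define $H'$ and $D'$ similarly. It suffices to find
an admissible set whose first projection is $H$. Indeed, by symmetry there is
then one whose second projection is $H'$, and we let $L$ be the union of these
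two sets and $\ol\Gamma$.

If $D$ is empty, take $H\times\{z'\}$ with any $z'\in\partial X'$. So assume
that $D$, and hence $D'$, is nonempty. If a ball $O$ meets $\partial X$, then
$O\cap D$ is the closure of $\partial(O\cap\partial X)$, so it has smaller
dimension than $O\cap\partial X$. Hence $H\setminus D$ is dense in $H$.
Likewise $H'\setminus D'$ is dense in $H'$, so that
$\partial(H'\setminus D')=D'$. Let $\varepsilon$ be the function which
Lemma~\ref{split}(i) gives for $H'\setminus D'$.

Let $\Delta\subset\ol\Gamma$ be the closure of the graph of $h|N(X)$. Its
projections are $D$ and $D'$. For $z\in H\setminus D$ put $r=\dist(z,D)$.
Using Skolem functions, choose $(y,y')\in\Delta$ with $|z-y|=r$, and then
$\alpha(z)\in H'\setminus D'$ with
\[
|\alpha(z)-y'|\leq r,\qquad\dist(\alpha(z),D')\geq\varepsilon(r).
\]
The closure of the graph of $\alpha$ is compact, has dimension $<d$ and
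projects onto $H$. Let $(z,z')$ be one of its points. If $z\in D$, then
$\dist((u,\alpha(u)),\Delta)\leq|u-z|$ for all $u\in H\setminus D$, so
$(z,z')\in\Delta\subset\ol\Gamma$. If $z\notin D$, then $\dist(\cdot,D)$ is
constant near $z$, so $z'\notin D'$. In that case $z\in\partial X$ and
$z'\in\partial X'$, so $z\notin F$ and $z'\notin F'$. Thus the closure is
admissible.
\end{proof}

We now define the invariant. For a subset $A$ of a given set $X$, write
$\cl A=X\cap\ol A$. Then
\begin{equation}\label{N}
N(\cl A)=X\cap\ol{\ol A\setminus X}.
\end{equation}
So $N(\cl A)$ is closed in $X$, and $A\mapsto N(\cl A)$ commutes with finite
unions.

\begin{definition}
A \emph{stratification} of $X$ is a finite partition into locally compact sets
of pure dimension, the \emph{strata}, such that $\cl S$ and $N(\cl S)$ are
unions of strata for every stratum $S$.
\end{definition}

\begin{definition}
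A \emph{diagram} is a finite partially ordered set with least element $\bot$,
together with a strictly increasing function $\dim$ to $\Z$ with
$\dim\bot=-1$, a positive integer \emph{weight} for each element of dimension
$0$, and a relation $\ll$ such that
\begin{itemize}
\item[(a)] $s\ll t$ implies $s<t$ and $\dim s\leq\dim t-2$;
\item[(b)] $s'\leq s\ll t\leq t'$ implies $s'\ll t'$.
\end{itemize}
Two distinct elements $s,s'\neq\bot$ form a \emph{redundant pair} if
\begin{itemize}
\item $\dim s=\dim s'$ or $s'<s$;
\item $s<t\Leftrightarrow s'<t$ for all $t\notin\{s,s'\}$; and
\item $s\ll t\Leftrightarrow s'\ll t$ for all $t$.
\end{itemize}
A diagram is \emph{reduced} if it has no redundant pair.
\end{definition}

The diagram of a stratification consists of $\bot$ and the strata, with their
dimensions. The weight of a finite stratum is its cardinality. For strata $S$
and $T$ we put
\begin{gather*}
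S\leq T\iff S\subset\cl T,\qquad S\ll T\iff S\subset N(\cl T),\\
\bot\ll T\iff\cl T\text{ is not compact}.
\end{gather*}
The axioms follow from Proposition~\ref{facts}(iii) and (\ref{N}). For example,
add a set $S$ of $k\geq1$ points of $R\times\{0\}$ to
$T=R\times(R\setminus\{0\})$. The resulting set has the reduced diagram
$\bot<S<T$, with $S$ of weight $k$, $S\ll T$ and $\bot\ll T$.

\begin{lemma}\label{strat}\leavevmode
\begin{itemize}
\item[(i)] Given finitely many subsets of $X$, there is a stratification of $X$
in which each of them is a union of strata.
\item[(ii)] $X$ has a stratification which all others refine.
\item[(iii)] A stratification is this coarsest one if and only if its diagram
is reduced.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We use induction on $\dim X$, the empty set being trivial. Starting from a
partition into t-cells compatible with the given subsets, construct a regular
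part of $X$, with cells $S_i$. Its complement $Y$ is closed in $X$ and has
smaller dimension. The $S_i$ are locally compact, disjoint and open in $X$, so
$\cl S_i\setminus S_i$ and $N(\cl S_i)$ lie in $Y$. Stratify $Y$ compatibly
with these sets and with the traces of the given subsets, and add the $S_i$.

(ii) Let $\mathcal B$ be the Boolean algebra of subsets of $X$ which are unions
of strata in every stratification. It is finite by (i). Let $A\in\mathcal B$.
By (\ref{N}), $\mathcal B$ contains $\cl A$, $N(\cl A)$ and
\[
N(A)=A\cap\bigl(N(\cl A)\cup\cl(\cl A\setminus A)\bigr).
\]
In any stratification, the local dimension of $A$ at $x\in A$ is the largest
dimension of a stratum $S\subset A$ with $x\in\cl S$. So $\mathcal B$ also
contains the set of points of $A$ with a given local dimension. If $A$ is an
atom, it therefore has pure dimension, and $N(A)$ is empty because
$\dim N(A)<\dim A$. The atoms of $\mathcal B$ form the required stratification.

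(iii) Let $S,S'$ be a redundant pair of strata and put $A=S\cup S'$. If the
dimensions are equal, both strata are open in $A$. If $S'<S$, no stratum lies
strictly between them, so $A$ is open in $\cl S$; and $A$ misses $N(\cl S)$,
since $S'\ll S$ would imply $S\ll S$. In both cases $A$ is locally compact of
pure dimension. Hence $A$ is open in $\cl A$ and misses $N(\cl A)$. For any
other stratum $T$, each of $\cl T$ and $N(\cl T)$ contains or misses $A$. So
merging $S$ and $S'$ gives a coarser stratification.

Conversely, suppose that a stratification is not the coarsest. Among the atoms
of $\mathcal B$ which it subdivides, take $A$ of maximal dimension. List the
strata in $A$ by nonincreasing dimension, and let $S,S'$ be the first two. If
$\dim S'<\dim S$, then $S$ is dense in $A$ by purity, so $S'<S$.

Let $T$ be a stratum contained in $A$. If $T\neq S,S'$, then it lies above
neither $S$ nor $S'$, by dimension. Moreover
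$N(\cl T)\subset N(\cl A)$ misses $A$, so neither $S\ll T$ nor $S'\ll T$. Now
let $T\not\subset A$ be a stratum above $S$ or $S'$. The atom containing $T$
has $A$ in its closure, so it has larger dimension and is not subdivided. Thus
$T\in\mathcal B$, and each of $\cl T$ and $N(\cl T)$ contains or misses $A$.
Hence $S,S'$ is a redundant pair.
\end{proof}

We write $\mathcal D(X)$ for the diagram of the coarsest stratification of $X$.

\begin{theorem}\label{main}\leavevmode
\begin{itemize}
\item[(i)] Every isomorphism between the diagrams of two stratified sets $X$
and $X'$ is induced by a homeomorphism $X\to X'$.
\item[(ii)] Every diagram is the diagram of a semi-algebraic set with a
semi-algebraic stratification.
\item[(iii)] The map $X\mapsto\mathcal D(X)$ induces a bijection from the
definable sets up to definable homeomorphism onto the reduced diagrams up to
isomorphism.
\end{itemize}
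\end{theorem}
\begin{proof}
(i) We use induction on the number of strata. If $X$ is finite, the weights
give the result. Otherwise let $S$ be a stratum of maximal dimension $d\geq1$,
and $S'$ the corresponding stratum of $X'$. The set $Y=X\setminus S$ is closed
in $X$. It is stratified by the other strata, and its diagram is obtained by
deleting $S$. By induction there is a homeomorphism $h:Y\to X'\setminus S'$
which acts on the strata as prescribed.

Since the isomorphism preserves $<$ and $\ll$, the map $h$ sends
$F=\cl S\setminus S$ onto $\cl S'\setminus S'$ and $N(\cl S)\subset F$ onto
$N(\cl S')$. Also $\cl S$ is compact if and only if $\cl S'$ is. By
Proposition~\ref{ext2}, $h|F$ extends to a homeomorphism $\cl S\to\cl S'$. The
closed sets $Y$ and $\cl S$ cover $X$ and meet in $F$, and similarly in $X'$.
So the two homeomorphisms glue.

(ii) We work in the pure field and construct a bounded set, by induction on the
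size of the diagram. If all dimensions are $\leq0$, a finite set will do.
Otherwise let $t$ have maximal dimension $d\geq1$, and let $Y\subset K^n$
realize the diagram without $t$. Let $F$ be the union of the strata $s<t$, and
$E$ the union of the strata $s\ll t$. By the axioms and (\ref{N}), both are
closed in $Y$, we have $N(F)\subset E\subset F$, and $\dim F<d$ and
$\dim E\leq d-2$.

Identify $K^n$ with $K^n\times\{0\}\subset K^{n+1}$. If $\bot\ll t$, put
\[
Z=\ol F\cup(\ol E\times R)\cup\{(0,\pi^{-1})\}.
\]
If not, then $E$ is empty and $F$ is compact by axiom (b), and we put $Z=F$. In
both cases $Z$ is compact of dimension $<d$, and
\[
Z\cap Y=F,\qquad F\cap\ol{Z\setminus F}=E,\qquad Z\neq F\iff\bot\ll t.
\]
If $Z$ is empty, let $X$ be the topological disjoint union of $Y$ and $R^d$.
Otherwise put $S=T_d(Z)\setminus Z$ and $X=(Y\times\{0\})\cup S$. Then $Y$ is
closed in $X$, and $S$ is locally compact of pure dimension $d$. We have
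$\cl S=S\cup F$ and $\partial(\cl S)=Z\setminus F$. So $N(\cl S)=E$, and
$\cl S$ is noncompact exactly when $\bot\ll t$. Thus $S$ realizes $t$.

(iii) Homeomorphisms carry stratifications to stratifications with isomorphic
diagrams, so $\mathcal D(X)$ is an invariant. It is reduced by
Lemma~\ref{strat}(iii). The map is injective by (i), and surjective by (ii) and
Lemma~\ref{strat}(iii).
\end{proof}

The last item of our first corollary is the classification of \cite{C1,C2,DH}.

\begin{cor}\label{cor}\leavevmode
\begin{itemize}
\item[(i)] A locally closed set of pure dimension $d\geq1$ is homeomorphic to
$R^d$ if it is compact, and to $K^d$ otherwise.
\item[(ii)] Every set of dimension $d\geq1$ is homeomorphic to a subset of
$R^d$.
\item[(iii)] Every marked set is homeomorphic to a semi-algebraic one.
Definably homeomorphic semi-algebraic sets are semi-algebraically homeomorphic.
\item[(iv)] Every set of dimension $d\geq1$ is in definable bijection with
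$K^d$.
\end{itemize}
\end{cor}
\begin{proof}
(i) Such a set is stratified by a single stratum $S$, and its diagram records
only $d$ and whether $\bot\ll S$.

(ii) A bounded set $X$ of dimension $d$ lies in $T_d(\ol X)\cong R^d$.

(iii) The first assertion follows from Lemma~\ref{strat}(i) and
Theorem~\ref{main}(i),(ii). The coarsest semi-algebraic stratification of a
semi-algebraic set has a reduced diagram, so it is also the coarsest definable
one. The second assertion now follows from the theorem for the pure field.

(iv) Write $\sim$ for definable bijection. By (i), $K^d\sqcup K^d\sim K^d$, and
for $0\leq l<d$ also
$K^d\sqcup K^l\sim(K^d\setminus K^l)\sqcup K^l\sim K^d$. For $l\geq1$ it
follows that $R^l\sim(R^l\setminus\{0\})\sqcup K^0\sim K^l$. So each stratum of
the given set is finite or in bijection with some $K^l$, and a stratum of
dimension $d$ absorbs the others.
\end{proof}

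\begin{cor}[Hardt triviality]\label{hardt}
Let $X$ be a marked set and $f:X\to A$ a continuous map. There is a finite
partition of $A$ such that for each part $B$ there are a semi-algebraic marked
set $M$ and a homeomorphism of marked sets $f^{-1}(B)\to B\times M$ with first
component $f$. In particular, a definable family has only finitely many
definable homeomorphism types.
\end{cor}
\begin{proof}
Identify $X$ with the graph of $f$, a family over $A$. Let $a\in A(K^*)$ for an
elementary extension $K^*$. Stratify the fibre over $a$ compatibly with its
marked subsets. By Theorem~\ref{main}(ii), its diagram is realized by a
stratified semi-algebraic set $M$ over $K$. Being a stratification with a given
diagram is a first-order property, so $M(K^*)$ has the same diagram. Mark $M$
with the corresponding unions of strata. By Theorem~\ref{main}(i) for $K^*$,
the marked fibre is homeomorphic to $M(K^*)$. Now apply Lemma~\ref{trivial},
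with $\mathcal M$ the collection of all semi-algebraic marked sets over $K$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor}(iii) and the Triangulation Theorem of \cite{Da1}, every
definable set, and in particular every subanalytic set, is definably
homeomorphic to the union of a $p$-adic simplicial complex. This settles
Problem~1 of \cite{Da1} for sets. Darni\`ere's theorem also makes the
valuations of given functions linear on the simplexes, and we do not extend
that part.
\end{remark}

\begin{remark}
Homeomorphisms cannot be replaced by analytic isomorphisms in
Corollary~\ref{cor}(i), even for smooth sets. Over a finite extension of $\Q_p$
with $q>2$, J.-P.~Serre's classification of compact analytic manifolds \cite{S}
shows that one ball and two disjoint balls are not analytically isomorphic.
\end{remark}

\end{document}
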